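\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\ovH}{\overline{H}}
\newcommand{\ovL}{\overline{L}}
\newcommand{\ovOmega}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tends}{\rightsquigarrow}

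\title{A Short Proof of Stochastic Homogenization\\ for the Hamilton--Jacobi Equation on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pozza and Sorrentino proved almost sure, locally uniform homogenization for convex Hamilton--Jacobi equations on a Riemannian manifold, when the Hamiltonian is stationary and ergodic under a co-compact action of an abelian group. We give a short proof of their theorem. The only ergodic theorem it uses is Birkhoff's, for a bounded function and a single map. The key observation is that the largest excess of the error of the minimal action over a small linear allowance is a finite random variable with bounded increments, and therefore grows sublinearly along the orbits of the group. This replaces the usual combination of Egorov's theorem with a multiparameter ergodic theorem. No continuity estimate for the minimal action or for the solutions is needed.
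\end{abstract}

\section{Introduction}

Lions, Papanicolaou and Varadhan~\cite{LPV} discovered that a Hamilton--Jacobi equation with fast periodic oscillations behaves, in the limit, like an equation with no space dependence. Contreras, Iturriaga and Siconolfi~\cite{CIS} carried this result over to abelian covers of closed manifolds, where the dimension of the limit space is the rank of the deck group. More recently, Pozza and Sorrentino~\cite{PS} weakened periodicity on such covers to stationarity and ergodicity. The present article gives a simpler proof of their theorem.

Let $\G$ be a finitely generated abelian group of rank $b$, which acts by isometries on a complete Riemannian manifold $(M,d)$, with compact quotient, and ergodically on a probability space $\Omega$. Given a stationary Hamiltonian $H:T^*M\times\Omega\to\R$, let $u_\eps$ solve
\[
\partial_tu_\eps+H\bigl(x,\eps^{-1}\partial_xu_\eps,\omega\bigr)=0
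\]
on the rescaled manifold $(M,\eps d)$. The hypotheses are listed in Section~\ref{sec:setting}.

\medskip
\noindent\textbf{Outline of the Main Theorem.} \emph{If the initial data are equicontinuous and tend to $v_0:\R^b\to\R$, then almost surely $u_\eps$ tends, locally uniformly, to the solution of $\partial_tv+\ovH(\partial_hv)=0$ on $\R^b$ with datum $v_0$. The Hamiltonian $\ovH$ is deterministic, convex and superlinear.}
\medskip

By the Lax--Oleinik formula, the task is to find the limit of the rescaled minimal action between two points, \emph{both} of which lie at distance of order $1/\eps$ from the origin. We do this as follows.
\begin{itemize}
\item Let $a_n$ be the minimal action for $n$ steps in a fixed rational direction of space-time, starting at the origin. Prolonging curves at both ends gives
\[
a_{n+1}\circ\tau_g\le a_n+c_g\qquad(g\in\G),
\]
where $\tau$ is the action on $\Omega$ and the $c_g$ are constants. This inequality takes the place of regularity estimates.
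\item Once we know that $a_n/n$ tends to a constant $\ell$, we set
\[
R_\delta=\sup_{n\ge0}\,\{|a_n-\ell n|-\delta n\}<\infty .
\]
By the inequality above, $R_\delta\circ\tau_g-R_\delta$ is bounded. Birkhoff's theorem then forces $R_\delta(\tau_w\omega)=o(|w|)$ for $w\in\Z^b$. Hence
\[
|a_n(\tau_w\omega)-\ell n|\le\delta n+o(|w|),
\]
which is the required convergence with a moving starting point.
\item An arbitrary sequence of endpoints and times is squeezed between two rational ones, one taking slightly less time and one slightly more. This single comparison proves convergence and defines the effective Lagrangian at irrational velocities.
\end{itemize}

\subsection{Comparison with previous literature}

In $\R^n$, stochastic homogenization of convex first order equations is due to Souganidis~\cite{Sou} and to Rezakhanlou and Tarver~\cite{RT}. We keep their reduction to the asymptotics of the minimal action, as does~\cite{PS}. Lions and Souganidis~\cite{LS} found a simpler argument, by weak convergence, which gives homogenization in probability. Armstrong and Souganidis~\cite{AS12,AS13} obtained the almost sure statement from the metric problem and comparison arguments.

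The established route to almost sure, locally uniform convergence has three ingredients: uniform continuity estimates, the subadditive ergodic theorem~\cite{Kin} at a fixed base point, and Egorov's theorem combined with a multiparameter ergodic theorem to move the base point. See~\cite{AS12,JST}, and~\cite[Section~4.4]{See} for further references. The proof in~\cite{PS} follows this route. It relies on Davini's Lipschitz estimate for the action~\cite{Dav}, a count of lattice points in balls, and the equicontinuity of the solutions. Below, the first ingredient is not needed, the second reduces to a short induction, and the third is replaced by the random variable $R_\delta$. The simplification applies equally when $M=\R^n$.

The devices we use have earlier sources.
\begin{itemize}
\item The induction in Step~2 of Proposition~\ref{prop:erg} is the argument of Katznelson and Weiss~\cite{KW} and Steele~\cite{Ste} for Kingman's theorem, in an easy bounded case.
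\item Lemma~\ref{lem:sub} is a lattice version of Kozlov's sublinearity lemma~\cite{Koz}, which in homogenization is usually applied to correctors and subcorrectors (see~\cite[Section~2]{AS13}).
\item Taking the supremum of an error and showing that it varies slowly along orbits is the tempering argument of the theory of Lyapunov exponents; see~\cite{Man,BP}.
\item One-sided comparisons of the action with a margin of time appear in the work of Jing, Souganidis and Tran~\cite{JST}, alongside H\"older estimates.
\item Lemma~\ref{lem:geo} is the \v{S}varc--Milnor lemma; see~\cite[Section~8.3]{BBI}.
\end{itemize}
What is new, to our knowledge, is the use of tempering to move the base point in homogenization, together with the observation that a one-sided comparison then suffices for the whole proof.

\subsection{Organization of the article}

\begin{itemize}
\item Section~\ref{sec:setting} contains the hypotheses and the statement of the Main Theorem.
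\item Section~\ref{sec:geo} relates $M$ to $\R^b$ at large scales.
\item Section~\ref{sec:lag} constructs the effective Lagrangian and contains all of the ergodic theory.
\item Section~\ref{sec:proof} deduces the Main Theorem.
\item Appendix~\ref{app} checks that the minimal action is measurable.
\end{itemize}
No lemma of~\cite{PS} is used. Apart from textbook facts, we quote only Birkhoff's theorem, the representation formulas~\eqref{eq:LO} and~\eqref{eq:HL} for the two Cauchy problems, and, in the appendix, the measurable projection theorem.

\section{Setting and Main Result}\label{sec:setting}

\subsection{Probability Space}

We write $\G=\Z^b\times\Tcal$ additively, with $\Tcal$ finite and $b\ge0$, and regard $\Z^b$ as a subgroup. The group acts on a probability space $(\Omega,\Fcal,\Prob)$ by measure preserving maps $\tau_g$. The action is \emph{ergodic}: a random variable invariant under every $\tau_g$ is almost surely (a.s.) constant. There is no loss in taking $\Fcal$ complete.

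We use Birkhoff's theorem in the following form~\cite[Theorem~1.14]{Wal}.

\begin{theo}\label{thm:birk}
Let $T:\Omega\to\Omega$ be measure preserving, not necessarily ergodic, and let $f$ be a bounded random variable. Then $\frac1n\sum_{j=0}^{n-1}f\circ T^j$ converges a.s., and the limit has the same expectation as $f$.
\end{theo}

\subsection{The Ambient Space}

Let $M$ be a connected, complete, smooth Riemannian manifold without boundary, with distance~$d$. The group $\G$ acts on $M$ by isometries, and the action is
\begin{enumerate}[label=\textbf{(G\arabic*)},leftmargin=*]
\item \emph{free}: no $g\ne0$ has a fixed point;
\item \emph{totally discontinuous}: each $x$ has a neighborhood $U$ disjoint from $g(U)$ whenever $g(x)\ne x$;
\item \emph{co-compact}: $M/\G$ is compact.
\end{enumerate}
The induced action on $T^*M$ is $g^*(x,p)=(g(x),p\circ(\mathrm{d}g_x)^{-1})$.

To compare functions on $M$ with functions on $\R^b$, fix maps $\Phi_\eps:\R^b\to\Z^b$ such that $\sup_h|\eps\Phi_\eps(h)-h|\to0$ as $\eps\to0$. For example, one may take the integer parts of the coordinates of $h/\eps$. The following notions are those of~\cite{PS}.

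\begin{defin}\label{def:conv}
Functions $f_\eps:M\to\R$ are \emph{uniformly equicontinuous} if for every $\eta>0$ there is $\delta>0$, independent of $\eps$, such that $\eps d(x,y)<\delta$ implies $|f_\eps(x)-f_\eps(y)|<\eta$.

They \emph{converge pointwise} to $f:\R^b\to\R$ if
\[
f_\eps\bigl((\Phi_\eps(h),\kappa)(x)\bigr)\longrightarrow f(h)\qquad\text{for all }h\in\R^b,\ \kappa\in\Tcal,\ x\in M.
\]
They \emph{converge locally uniformly} if, for each $\kappa$ and $x$, this limit is uniform for $h$ in compact sets. For functions that also depend on time, uniformity is required for $(h,t)$ in compact subsets of $\R^b\times[0,\infty)$.
\end{defin}

\subsection{The Hamiltonian, the problem and the Main Theorem}

The assumptions on $H:T^*M\times\Omega\to\R$ are:
\begin{enumerate}[label=\textbf{(H\arabic*)},leftmargin=*]
\item $H$ is continuous in $(x,p)$ and measurable in $\omega$;
\item $H$ is of class $C^2$ in $(x,p)$;
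\item $H$ is strictly convex in $p$;
\item $\vartheta(|p|_x)\le H(x,p,\omega)\le\Theta(|p|_x)$, where $\vartheta,\Theta:[0,\infty)\to\R$ are convex, nondecreasing and superlinear;
\item $H(x,p,\tau_g\omega)=H(g^*(x,p),\omega)$ for all $g\in\G$.
\end{enumerate}
Let $L(x,q,\omega)=\sup_p\{p(q)-H(x,p,\omega)\}$. The \emph{minimal action} is
\[
\phi(x,y,t,\omega)=\inf_\gamma\int_0^tL(\gamma,\dot\gamma,\omega)\,\mathrm{d}s,
\]
where $\gamma:[0,t]\to M$ ranges over the absolutely continuous curves from $x$ to $y$. For $t=0$ it equals $0$ if $x=y$, and $+\infty$ otherwise. It is measurable in $\omega$ by Lemma~\ref{lem:meas}.

Consider the problem
\begin{equation}\label{eq:HJe}\tag{HJ$_\eps$}
\begin{cases}
\partial_tu+H(x,\eps^{-1}\partial_xu,\omega)=0&\text{in }M\times(0,\infty),\\
u(\cdot,0,\omega)=u_0^\eps(\cdot,\omega)&\text{in }M,
\end{cases}
\end{equation}
with a uniformly continuous datum. Its unique uniformly continuous viscosity solution is given by the Lax--Oleinik formula~\cite[Theorems~1.1, 1.2 and Corollary~8.12]{Fat}. After rescaling time along curves, the formula reads
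\begin{equation}\label{eq:LO}
u_\eps(x,t,\omega)=\inf_{y\in M}\bigl\{u_0^\eps(y,\omega)+\eps\,\phi(y,x,t/\eps,\omega)\bigr\}.
\end{equation}

\begin{rem}
As in~\cite{PS}, ``the solution'' of~\eqref{eq:HJe} means the function~\eqref{eq:LO}. Assumptions (H2) and (H3), understood in the Tonelli sense of~\cite{Fat}, serve only to identify it with the viscosity solution. Everything we prove about~\eqref{eq:LO} holds under (H1), (H4) and (H5) alone.
\end{rem}

\begin{main}[Pozza--Sorrentino]
Under the assumptions of this section, there is a convex superlinear function $\ovH:\R^b\to\R$ with the following property. Suppose that, almost surely, the data $u_0^\eps(\cdot,\omega)$ are uniformly equicontinuous and converge pointwise to $v_0:\R^b\to\R$. Then, almost surely, $u_\eps(\cdot,\cdot,\omega)$ converges locally uniformly to the unique uniformly continuous viscosity solution of
\begin{equation}\label{eq:HJ}\tag{$\overline{\mathrm{HJ}}$}
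\begin{cases}
\partial_tv+\ovH(\partial_hv)=0&\text{in }\R^b\times(0,\infty),\\
v(\cdot,0)=v_0&\text{in }\R^b.
\end{cases}
\end{equation}
\end{main}

Subtracting a constant $c$ from $H$ and $\ovH$ adds $ct$ to $u_\eps$ and $v$. We may therefore assume from now on that $\Theta(0)=0$.

\section{Asymptotic Geometry}\label{sec:geo}

\subsection{Large Scale Coordinates}

Fix a point $o\in M$. We need to know only that $M$ is quasi-isometric to $\Z^b$.

\begin{lem}\label{lem:geo}
There are a map $\xi:M\to\Z^b$ and a constant $C\ge1$ such that $\xi(z(o))=z$ for $z\in\Z^b$ and, for all $x,y\in M$,
\[
d(x,y)\le C\bigl(|\xi(x)-\xi(y)|+1\bigr),\qquad|\xi(x)-\xi(y)|\le C\bigl(d(x,y)+1\bigr).
\]
\end{lem}

\begin{proof}
The distance to the orbit of $o$ is continuous and $\G$-invariant, hence bounded by (G3). As $\Tcal$ is finite, we can choose $D>0$ and $\xi$ with $d(x,\xi(x)(o))\le D$ for all $x$. By (G1) we can also arrange that $\xi(z(o))=z$. The first inequality follows from $d(o,z(o))\le\sum_i|z_i|\,d(o,e_i(o))$, where $e_1,\dots,e_b$ is the standard basis.

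By (G1) and (G2), the distances $d(g(o),g'(o))=d(o,(g'-g)(o))$ with $g\ne g'$ have a positive lower bound. Since closed balls are compact, the set $F=\{z\in\Z^b:d(o,z(o))\le2D+1\}$ is finite. Cut a minimizing geodesic from $x$ to $y$ into at most $d(x,y)+1$ arcs of length at most $1$. The increment of $\xi$ across each arc lies in $F$, which gives the second inequality.
\end{proof}

From now on $\eps$ runs through an arbitrary sequence decreasing to $0$. Exceptional null sets will never depend on this sequence. For $x_\eps\in M$ and $h\in\R^b$ we write
\[
x_\eps\tends h\qquad\text{if}\qquad\eps\,\xi(x_\eps)\to h.
\]
Lemma~\ref{lem:geo} has three immediate consequences.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item If $x_\eps\tends h'$ and $y_\eps\tends h$, then every limit point of $\eps d(x_\eps,y_\eps)$ in $[0,\infty]$ lies between $C^{-1}|h-h'|$ and $C|h-h'|$.
\item Let $x_\eps\tends h$. If $\eps d(x_\eps,y_\eps)$ is bounded, then along a subsequence $y_\eps\tends h'$ for some $h'$. If $\eps d(x_\eps,y_\eps)\to0$, then $y_\eps\tends h$.
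\item If $z_\eps\in\Z^b$ and $\eps z_\eps\to h$, then $(z_\eps,\kappa)(x)\tends h$ for any fixed $\kappa\in\Tcal$ and $x\in M$. Indeed, this point is at constant distance from $z_\eps(o)$.
\end{enumerate}

\subsection{Convergence of Functions}

\begin{lem}\label{lem:data}
Let $f_\eps$ be uniformly equicontinuous and converge pointwise to $f$. Then $f$ is uniformly continuous, $f_\eps(x_\eps)\to f(h)$ whenever $x_\eps\tends h$, and there is $B>0$ such that
\begin{equation}\label{eq:growth}
|f_\eps(x)-f_\eps(y)|\le1+B\,\eps d(x,y)\qquad\text{for all }\eps,x,y.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta,\delta$ be as in Definition~\ref{def:conv}. If $x_\eps\tends h$, then $\eps d(x_\eps,\Phi_\eps(h)(o))\to0$ by (a) and (c), so $f_\eps(x_\eps)\to f(h)$. By (a) again, $C|h-h'|<\delta$ implies $|f(h)-f(h')|\le\eta$. Finally, take $\eta=1$ and cut a minimizing geodesic from $x$ to $y$ into $\lfloor\eps d(x,y)/\delta\rfloor+1$ equal arcs. This gives~\eqref{eq:growth} with $B=1/\delta$.
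\end{proof}

\section{The Effective Lagrangian}\label{sec:lag}

The goal of this section is the following result.

\begin{theo}\label{thm:L}
There are a convex superlinear function $\ovL:\R^b\to[0,\infty)$ and a set $\ovOmega$ of full measure such that, for $\omega\in\ovOmega$,
\[
\eps\,\phi(x_\eps,y_\eps,t_\eps/\eps,\omega)\longrightarrow t\,\ovL\Bigl(\frac{h-h'}t\Bigr)
\]
whenever $x_\eps\tends h'$, $y_\eps\tends h$ and $t_\eps\to t>0$.
\end{theo}

We first record the properties of $\phi$ that we use. The function $\Lambda(r)=\sup_{s\ge0}\{rs-\vartheta(s)\}$ is finite and nondecreasing, and (H4) gives
\begin{equation}\label{eq:Lbounds}
K|q|_x-\Theta(K)\le L(x,q,\omega)\le\Lambda(|q|_x)\qquad\text{for every }K\ge0.
\end{equation}
In particular $L\ge0$ and $\phi\ge0$. For $t\ge0$ and $s>0$, omitting $\omega$ where it does not change, we have
\begin{align}
\phi(x,y,t,\tau_g\omega)&=\phi(g(x),g(y),t,\omega),\label{eq:stat}\\
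\phi(x,y',t+s)&\le\phi(x,y,t)+\phi(y,y',s),\label{eq:tri}\\
\phi(x,y,t)&\ge Kd(x,y)-\Theta(K)\,t\qquad\text{for every }K\ge0,\label{eq:low}\\
\phi(x',y',t+s)&\le\phi(x,y,t)+s\,\Lambda\Bigl(\frac{d(x,x')+d(y,y')}s\Bigr).\label{eq:ext}
\end{align}
The first three follow from (H5), concatenation and~\eqref{eq:Lbounds}, respectively. For~\eqref{eq:ext}, prolong a curve from $x$ to $y$ by minimizing geodesics from $x'$ to $x$ and from $y$ to $y'$, both run at speed $(d(x,x')+d(y,y'))/s$. If this speed is zero, rest at $y$ for time $s$. In either case the added pieces last a total time $s$, and~\eqref{eq:Lbounds} bounds their action.

The next two statements are purely ergodic.

\begin{lem}\label{lem:sub}
Let $R:\Omega\to[0,\infty]$ be measurable and a.s.\ finite. Suppose that for each $w\in\Z^b$ there is a constant $b_w$ with $R\circ\tau_w\le R+b_w$. Then, almost surely, $\eps R(\tau_{w_\eps}\omega)\to0$ whenever $w_\eps\in\Z^b$ and $\eps w_\eps$ converges.
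\end{lem}

\begin{proof}
The set $\{R<\infty\}$ is $\Z^b$-invariant, and we work on it. Applying the hypothesis to the vectors $\pm e_i$ and telescoping, we find a constant $A$ with
\[
|R(\tau_w\omega)-R(\tau_{w'}\omega)|\le A|w-w'|\qquad\text{for all }w,w'\in\Z^b.
\]
Fix $w$. The Birkhoff averages under $\tau_w$ of the bounded function $R\circ\tau_w-R$ are $(R\circ\tau_{nw}-R)/n$. Hence $R\circ\tau_{nw}/n$ converges a.s. It has the same law as $R/n$, so the limit is $0$.

Take $\omega$ for which this holds for every $w\in\Z^b$, and let $\eps w_\eps\to h$. For $w\in\Z^b$ and an integer $k\ge1$, put $n_\eps=\lfloor1/(k\eps)\rfloor$. Then
\[
\eps R(\tau_{w_\eps}\omega)\le\eps R(\tau_{n_\eps w}\omega)+A|\eps w_\eps-\eps n_\eps w|\longrightarrow A|h-w/k|,
\]
and $w/k$ can be chosen arbitrarily close to $h$.
\end{proof}

\begin{prop}\label{prop:erg}
Let $T=\tau_z$ for some $z\in\Z^b$, and let $a_n:\Omega\to[0,\infty)$, $n\ge0$, be random variables with $a_0=0$. Suppose that there are constants $c_g\ge0$ such that, for all $n,k\ge0$ and $g\in\G$,
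\begin{align}
a_{n+k}&\le a_n+a_k\circ T^n,\label{eq:A}\\
a_{n+1}\circ\tau_g&\le a_n+c_g.\label{eq:B}
\end{align}
Then there is a constant $\ell\ge0$ such that, almost surely,
\[
\eps\,a_{n_\eps}(\tau_{w_\eps}\omega)\longrightarrow s\ell
\]
whenever $n_\eps\in\N$, $w_\eps\in\Z^b$, $\eps n_\eps\to s<\infty$ and $\eps w_\eps$ converges.
\end{prop}

\begin{proof}
\emph{Step 1: the lower and upper limits of $a_n/n$ are constant.} Taking $g=0$ in~\eqref{eq:B} gives $a_n\le c_0n$, so both limits are finite. By~\eqref{eq:B}, neither increases under any $\tau_g$. Since $\tau_g$ has inverse $\tau_{-g}$, both are invariant. By ergodicity they are a.s.\ equal to constants $\ell\le\ell'$.

\smallskip
\emph{Step 2: $\ell'=\ell$.} Fix $\lambda>\ell$ and let $E_N=\{a_k>\lambda k\text{ for all }1\le k\le N\}$, so that $\Prob(E_N)\to0$ as $N\to\infty$. We claim that, everywhere on $\Omega$,
\[
a_n\le\lambda n+c_0N+c_0\sum_{j=0}^{n-1}\mathbf 1_{E_N}\circ T^j\qquad\text{for all }n\ge0.
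\]
This is clear for $n\le N$. For $n>N$, use $a_n(\omega)\le a_k(\omega)+a_{n-k}(T^k\omega)$ and induction on $n$. If $\omega\notin E_N$, choose $1\le k\le N$ with $a_k(\omega)\le\lambda k$. If $\omega\in E_N$, choose $k=1$ and use $a_1\le c_0$. The claim follows in both cases.

Divide by $n$, let $n\to\infty$ using Theorem~\ref{thm:birk}, and take expectations. We get $\ell'\le\lambda+c_0\Prob(E_N)$. Now let $N\to\infty$ and $\lambda\downarrow\ell$.

\smallskip
\emph{Step 3: moving the base point.} For $\delta>0$ define
\[
R_\delta=\sup_{n\ge0}\,\{|a_n-\ell n|-\delta n\}\ge0 .
\]
It is a.s.\ finite, because $a_n/n\to\ell$ a.s. For $n\ge1$, inequality~\eqref{eq:B} applied to $g$ and to $-g$ gives
\[
a_{n+1}-c_{-g}\le a_n\circ\tau_g\le a_{n-1}+c_g .
\]
Since $\ell\ge0$, it follows that
\[
-R_\delta-\delta(n+1)-c_{-g}\le a_n\circ\tau_g-\ell n\le R_\delta+\delta(n-1)+c_g .
\]
Hence $R_\delta\circ\tau_g\le R_\delta+\delta+c_g+c_{-g}$, and Lemma~\ref{lem:sub} applies to $R_\delta$. Almost surely, for every rational $\delta>0$ and all sequences as in the statement,
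\[
\eps\,|a_{n_\eps}(\tau_{w_\eps}\omega)-\ell n_\eps|\le\delta\,\eps n_\eps+\eps R_\delta(\tau_{w_\eps}\omega)\longrightarrow\delta s .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Write each $q\in\Q^b$ as $z/m$, with $z\in\Z^b$ and the integer $m\ge1$ as small as possible, and set
\[
a_n(\omega)=\phi\bigl(o,(nz)(o),nm,\omega\bigr).
\]
Inequality~\eqref{eq:A} follows from~\eqref{eq:stat} and~\eqref{eq:tri}. Inequality~\eqref{eq:B} follows from~\eqref{eq:stat} and~\eqref{eq:ext}, with
\[
c_g=m\,\Lambda\Bigl(\frac{d(o,g(o))+d(o,(g+z)(o))}m\Bigr),
\]
and in particular each $a_n$ is finite. Define $\ovL(q)=\ell/m$, with $\ell$ given by Proposition~\ref{prop:erg}. Let $\ovOmega$ be a set of full measure on which that proposition holds for every $q\in\Q^b$.

Fix $\omega\in\ovOmega$ and sequences $x_\eps\tends h'$, $y_\eps\tends h$, $t_\eps\to t>0$. Put
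\[
S_\eps=\eps\,\phi(x_\eps,y_\eps,t_\eps/\eps),\qquad\nu=\frac{h-h'}t,\qquad r=C(t+|\nu|+2).
\]
Let $0<\eta<\min\{1,t\}$, and let $q=z/m$ be any rational vector with $|q-\nu|<\eta$. Set $w_\eps=\xi(x_\eps)$ and $n_\eps^\pm=\lfloor(t\pm\eta)/(m\eps)\rfloor$. By~\eqref{eq:stat} and Proposition~\ref{prop:erg},
\[
S_\eps^\pm:=\eps\,\phi\bigl(w_\eps(o),(w_\eps+n_\eps^\pm z)(o),n_\eps^\pm m\bigr)=\eps\,a_{n_\eps^\pm}(\tau_{w_\eps}\omega)\longrightarrow(t\pm\eta)\ovL(q).
\]
We compare $S_\eps$ with $S^\pm_\eps$ by means of~\eqref{eq:ext}. The endpoints in $S_\eps^\pm$ tend to $h'$ and to $h'+(t\pm\eta)q$, and
\[
|h'+(t\pm\eta)q-h|=|t(q-\nu)\pm\eta q|\le\eta\,(t+|\nu|+1).
\]
The time gaps $t_\eps/\eps-n_\eps^-m$ and $n_\eps^+m-t_\eps/\eps$ are both asymptotic to $\eta/\eps$. By (a), the argument of $\Lambda$ in~\eqref{eq:ext} is therefore at most $r$ for small $\eps$, in both comparisons. Thus
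\[
S_\eps^+-\eta\Lambda(r)-o(1)\le S_\eps\le S_\eps^-+\eta\Lambda(r)+o(1).
\]
Since $\ovL(q)\ge0$, we obtain
\[
\limsup_{\eps\to0}|S_\eps-t\ovL(q)|\le\eta\Lambda(r)\qquad\text{for all }q\in\Q^b\text{ with }|q-\nu|<\eta .
\]
Here $r$ does not depend on $\eta$ or $q$. Letting $\eta\to0$, we see that $S_\eps$ has a finite limit, and that $t\ovL(q)$ tends to this limit as $q\to\nu$ in $\Q^b$ (the value $q=\nu$ being allowed when $\nu$ is rational). Every $\nu\in\R^b$ occurs: take $x_\eps=o$, $y_\eps=\Phi_\eps(\nu)(o)$ and $t_\eps=1$. So $\ovL(\nu):=\lim_{q\to\nu}\ovL(q)$ is a deterministic extension of $\ovL$ to $\R^b$, and $S_\eps\to t\ovL(\nu)$.

To prove convexity, let $\nu=\theta\nu_0+(1-\theta)\nu_1$ with $0<\theta<1$. Apply~\eqref{eq:tri} to the points $o$, $\Phi_\eps(\theta\nu_0)(o)$, $\Phi_\eps(\nu)(o)$ and the times $\theta/\eps$, $(1-\theta)/\eps$. Multiplying by $\eps$ and passing to the limit gives $\ovL(\nu)\le\theta\ovL(\nu_0)+(1-\theta)\ovL(\nu_1)$. Finally, \eqref{eq:low} and (a) give $\ovL(\nu)\ge K|\nu|/C-\Theta(K)$ for every $K\ge0$, so $\ovL$ is superlinear.
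\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\ovH$ be the convex conjugate of $\ovL$. It is finite, convex and superlinear, because $\ovL$ is. We recall the classical Hopf--Lax formula; see~\cite{Lio} and, for uniqueness among unbounded solutions,~\cite{Ish}.

\begin{theo}\label{thm:HL}
Let $\ovL:\R^b\to\R$ be convex and superlinear, with conjugate $\ovH$, and let $v_0$ be uniformly continuous. Then~\eqref{eq:HJ} has exactly one uniformly continuous viscosity solution. For $t>0$ it is given by
\begin{equation}\label{eq:HL}
v(h,t)=\inf_{h'\in\R^b}\Bigl\{v_0(h')+t\,\ovL\Bigl(\frac{h-h'}t\Bigr)\Bigr\}.
\end{equation}
\end{theo}

\begin{proof}[Proof of the Main Theorem]
Fix $\omega\in\ovOmega$ for which the hypotheses on the data hold, and drop it from the notation. Lemma~\ref{lem:data} applies to $u_0^\eps$. In particular $v_0$ is uniformly continuous, so Theorem~\ref{thm:HL} provides $v$. It suffices to prove that
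\begin{equation}\label{eq:goal}
u_\eps(x_\eps,t_\eps)\longrightarrow v(h,t)\qquad\text{whenever }x_\eps\tends h\text{ and }0\le t_\eps\to t<\infty .
\end{equation}
Indeed, suppose that locally uniform convergence fails for some $\kappa$ and $x$. Then there is a sequence $(h_\eps,t_\eps)\to(h,t)$ along which $u_\eps((\Phi_\eps(h_\eps),\kappa)(x),t_\eps)-v(h_\eps,t_\eps)$ stays away from $0$. This contradicts~\eqref{eq:goal}, by (c) and the continuity of $v$.

The infimum in~\eqref{eq:LO} is finite, by~\eqref{eq:growth} and by~\eqref{eq:low} with $K=B$. Choose $y_\eps$ attaining it within $\eps$. Comparing with the constant curve at $x_\eps$, we get
\begin{equation}\label{eq:near}
u_0^\eps(y_\eps)+\eps\,\phi(y_\eps,x_\eps,t_\eps/\eps)-\eps\le u_\eps(x_\eps,t_\eps)\le u_0^\eps(x_\eps)+\Lambda(0)\,t_\eps .
\end{equation}
Together with~\eqref{eq:growth} and~\eqref{eq:low}, this yields
\begin{equation}\label{eq:loc}
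(K-B)\,\eps d(x_\eps,y_\eps)\le1+\eps+\bigl(\Theta(K)+\Lambda(0)\bigr)t_\eps\qquad\text{for every }K>B.
\end{equation}

\emph{Case $t=0$.} In~\eqref{eq:loc} let $\eps\to0$ and then $K\to\infty$. We find $\eps d(x_\eps,y_\eps)\to0$, so $y_\eps\tends h$ by (b). Since $\phi\ge0$, inequality~\eqref{eq:near} places $u_\eps(x_\eps,t_\eps)$ between $u_0^\eps(y_\eps)-\eps$ and $u_0^\eps(x_\eps)+\Lambda(0)t_\eps$. Both tend to $v_0(h)$ by Lemma~\ref{lem:data}.

\emph{Case $t>0$.} Whenever $x'_\eps\tends h'$, Lemma~\ref{lem:data} and Theorem~\ref{thm:L} give
\begin{equation}\label{eq:test}
u_0^\eps(x'_\eps)+\eps\,\phi(x'_\eps,x_\eps,t_\eps/\eps)\longrightarrow v_0(h')+t\,\ovL\Bigl(\frac{h-h'}t\Bigr).
\end{equation}
Taking $x'_\eps=\Phi_\eps(h')(o)$ with $h'$ arbitrary shows that $\limsup u_\eps(x_\eps,t_\eps)\le v(h,t)$. For the reverse inequality, pass to a subsequence realizing $\liminf u_\eps(x_\eps,t_\eps)$. By~\eqref{eq:loc} and (b), we may also assume that $y_\eps\tends h'$ for some $h'$. Then~\eqref{eq:near} and~\eqref{eq:test}, with $x_\eps'=y_\eps$, give
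\[
\liminf u_\eps(x_\eps,t_\eps)\ge v_0(h')+t\,\ovL\Bigl(\frac{h-h'}t\Bigr)\ge v(h,t).
\]
This proves~\eqref{eq:goal}.
\end{proof}

\appendix

\section{An Auxiliary Result}\label{app}

We use the measurable projection theorem~\cite[Theorem~III.23]{CV}: if $\Gamma$ is a Polish space and $(\Omega,\Fcal,\Prob)$ is complete, then the projection onto $\Omega$ of any set in $\mathcal B(\Gamma)\otimes\Fcal$ belongs to $\Fcal$.

\begin{lem}\label{lem:meas}
For $x,y\in M$ and $t>0$, the function $\phi(x,y,t,\cdot)$ is measurable.
\end{lem}

\begin{proof}
The supremum defining $L$ can be taken over a countable set of momenta and, by (H4), locally over a bounded set. So $L$ is measurable in $\omega$ and continuous in $(x,q)$. We may assume $L\ge0$.

Embed $M$ as a closed submanifold of some $\R^N$. The competing curves form a closed subset $\Gamma$ of $W^{1,1}([0,t];\R^N)$, hence a Polish space. For $j\in\N$, the integral $\int_0^t\min\{L(\gamma,\dot\gamma,\omega),j\}\,\mathrm{d}s$ is measurable in $\omega$ and, by bounded convergence, continuous in $\gamma$. It is thus jointly measurable, and so is the action, which is its limit as $j\to\infty$. For each $c\in\R$, the set $\{\phi(x,y,t,\cdot)<c\}$ is the projection of the set of pairs $(\gamma,\omega)$ with action less than $c$.
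\end{proof}

\end{document}
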